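# A Lower Bound on the Dynamic Critical Exponent of the Wolff Algorithm in a Quench from Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wolff algorithm for the $2$-, $3$- and $4$-dimensional Ising models, quenched from a random configuration to the critical temperature. Simulations of this quench have been read both as giving $z=0$ and as giving a large but merely effective exponent. We prove that the average cluster size and the second moment of the magnetization cannot reach their plateau in fewer than $L^{\gamma/\nu-d/2-o(1)}$ sweeps. In two dimensions this gives $z\ge 3/4$ with no scaling assumption. In three dimensions it gives $z\ge 0.46$ with the accepted static exponents. The proof shows that the distribution of the spins is insensitive to a shift of almost $L^{d/2}$ cluster flips. We also prove that the energy relaxes in $L^{d+o(1)}$ flips in all three dimensions.

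PACS numbers: 05.50.+q, 05.10.Ln

## 1. Introduction

Critical dynamics can be studied by following a system after a quench from infinite temperature to the critical point. For local dynamics, Janssen, Schaub and Schmittmann [1] found that this relaxation obeys scaling. With no initial magnetization, the moments of the magnetization per site take the form

$$M^{(k)}(\tau,L)=L^{-k\beta/\nu}\,\mathcal M^{(k)}(\tau/L^z),\tag{1}$$

where $L$ is the linear size and $\tau$ is the time in lattice sweeps. The moments therefore reach their plateau after about $L^z$ sweeps.

The cluster algorithms [2,3] have small exponents in equilibrium. For his single-cluster algorithm, Wolff measured $z\approx0.25$ in two dimensions and $z=0.28(2)$ in three [4]. The classical rigorous lower bound is that of Li and Sokal, $z\ge\alpha/\nu$ [5]. It concerns the Swendsen–Wang algorithm in equilibrium and gives only a logarithm for the planar Ising model. For the Wolff algorithm, Cui and Gong have proved a log-Sobolev inequality in one dimension [6].

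A Wolff step flips only one cluster, so the number $t$ of steps must be converted into sweeps. Let $\langle C\rangle(t)$ be the average cluster size after $t$ steps. Two conversions have been used:

$$\tau'(t)=\frac{t\,\langle C\rangle(t)}{L^d},\qquad \tau(t)=\frac1{L^d}\sum_{n<t}\langle C\rangle(n).\tag{2}$$

The second is the mean number of updates per spin, which is the cost of the run.

Dilaver, Gündüç, Aydın and Gündüç [7] used the first conversion, and also a variant with the susceptibility in place of $\langle C\rangle$. They measured $z'=1.73(5)$, $1.94(9)$ and $2.13(19)$ for $d=2,3,4$. After subtracting $\gamma/\nu$ they concluded that $z$ vanishes.

Du, Zheng and Wang [8] objected to the subtraction and used the second conversion. In two dimensions they found logarithmic relaxation of the energy from an ordered start, but an exponent $1.19(2)$ from a random start. They regarded this value as an effective one. Earlier, Nightingale and Blöte had remarked that an antiferromagnetic start needs of order $L^d$ flips [9]. To our knowledge, no rigorous bound has been given for the random start.

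In this work we prove that, in two dimensions, the slow relaxation from a random start persists as $L\to\infty$ and costs a power of $L$. Early in the quench many spins are flipped twice with no effect on the rest of the run. The number of these wasted steps fluctuates by almost $L^{d/2}$, so no average can rise in a shorter interval. During the last such interval each step already flips of order $L^{\gamma/\nu}$ spins on average.

Three older ideas are related to this argument. Random holding times limit the sharpness of convergence of a lazy Markov chain [10], although the Wolff chain itself never holds. Kesten compared self-avoiding walks of lengths $n$ and $n+2$ by inserting local patterns [11]. The exponent $d/2$ has the same origin as in the bound of Chayes, Chayes, Fisher and Spencer [12].

## 2. The Model and the Proofs

We consider the Ising model

$$-\beta H=K\sum_{\langle ij\rangle}S_iS_j,\qquad S_i=\pm1,$$

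on the periodic lattice with $N=L^d$ sites, for $d=2,3,4$ and $K=K_c$. Write $\mu$ for the Gibbs distribution, $M=\sum_iS_i$, $p=1-e^{-2K}$ and $\ell=\ln N$. Distances are taken in the maximum norm, and $B(x,R)$ is the ball of radius $R$ about $x$.

In step $n$, a seed $x_n$ is chosen uniformly and every bond is opened independently with probability $p$. The cluster $C_n$ consists of the sites joined to $x_n$ by an open path of equal spins. Flipping it turns $S(n-1)$ into $S(n)$. This chain is reversible with respect to $\mu$ [3]. The initial state $S(0)$ is uniform either on all configurations or, for even $L$, on those with $M=0$.

Lemma 1 and Theorems 1 and 2 use the temperature only through the inequality

$$\lambda:=(2d-1)p/2<1.\tag{3}$$

For $d=2$ it holds because $p=2-\sqrt2<2/3$. For $d\ge3$ the infrared bound [13] gives $K_c\le G_d/2d$, where $G_3=1.516\ldots$ and $G_4=1.239\ldots$ are the expected numbers of visits of simple random walk to its starting point. Hence $p<0.398<2/5$ for $d=3$ and $p<0.267<2/7$ for $d=4$.

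The quantities that we follow are

$$\langle C\rangle(t)=\mathbb E|C_{t+1}|,\qquad \chi(t)=\mathbb E\,M(t)^2/N .$$

Both have the equilibrium value $\chi_L=\mu(M^2)/N$. For $X$ equal to either of them, put

$$\tau_X(t)=\frac1N\sum_{n<t}X(n),\qquad \tau'_X(t)=\frac{tX(t)}N .$$

Thus each quantity serves as its own factor in the time scaling, and $X=\langle C\rangle$ gives Eq. (2).

**Theorem 1.** *Let $L$ be large enough and let $X$ be $\langle C\rangle$ or $\chi$. At every time $t$ with $X(t)\ge\ell^{3d+4}$,*

$$t\ge\frac{N}{\ell^{3d+1}}\qquad\text{and}\qquad \tau_X(t)\ge\frac{X(t)}{5\,\ell^{3d+2}\sqrt N}.\tag{4}$$

We first control the early stage of the quench and then compare runs of different lengths. Throughout,

$$t_0=\lfloor N/\ell^{3d+1}\rfloor,\qquad \delta=\ell^{3d+2}/\sqrt N .$$

### The early stage

**Lemma 1.** *For every $A>0$ there is $R=O(\ell^3)$ such that, for large $L$, with probability at least $1-N^{-A}$,*

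$$C_n\subset B(x_n,R)\quad(1\le n\le 2t_0),\qquad M(n)^2\le N\ell^{3d+3}\quad(0\le n\le2t_0).$$

*Proof.* Independent uniform spins have $M=0$ with probability at least $1/(N+1)$ when $N$ is even. Since $A$ is arbitrary, it suffices to treat independent initial spins. Put $k=\lceil b\ell\rceil$ and $R=2k^3$, where $b$ is a large constant.

Let $E_1$ be the event that, in each step $n\le2t_0$, there is no open self-avoiding path of $k$ bonds on which $S(0)$ is constant. Counting paths gives

$$\mathbb P(E_1^c)\le 2t_0\,N\,2d(2d-1)^{k-1}(p/2)^k\le2N^2\lambda^k .$$

By Eq. (3), we can fix $b$ so that this is at most $N^{-A-1}$.

Join two steps $m,n\le2t_0$ when their seeds are within distance $4R$. Let $E_2$ be the event that every component of this graph has fewer than $k$ steps. A given tree on $k$ steps is present with probability $q^{k-1}$, where $q=(8R+1)^d/N$. There are $\binom{2t_0}{k}k^{k-2}\le(2et_0)^k$ such trees, so

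$$\mathbb P(E_2^c)\le2et_0\,(2et_0q)^{k-1}.$$

Since $t_0q=O(1/\ell)$, this is smaller than any power of $1/N$. On $E_2$, every ball of radius $2R$ contains the seeds of fewer than $k$ steps.

Assume $E_1\cap E_2$. For a site $y$ that is flipped by time $2t_0$, let $n(y)$ be the first step that flips it. Follow an open self-avoiding path in $C_{n(y)}$ from $y$ to the seed. Until the path meets a site flipped earlier, its spins have their initial values. By $E_1$, therefore, $y$ is within distance $k$ either of $x_{n(y)}$ or of a site $y'$ with $n(y')<n(y)$.

We now prove $C_n\subset B(x_n,R)$ by induction on $n$. Take $y_0\in C_n$, and apply the last observation repeatedly to obtain $y_1,y_2,\dots$, stopping when the first alternative holds. Suppose that $y_k$ is reached. The steps $n(y_1),\dots,n(y_k)$ are distinct and smaller than $n$. By induction their seeds lie within $k^2+R\le2R$ of $y_0$, which contradicts $E_2$. The sequence therefore stops earlier, and every site of $C_n$ is within $k^2$ of some seed.

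If $C_n$ left $B(x_n,R)$, it would contain a site at each distance $0,1,\dots,R$ from $x_n$. Each of these sites is within $k^2$ of a seed in $B(x_n,2R)$. There are at most $k-1$ such seeds, and each accounts for at most $2k^2+1$ distances. This gives

$$R+1\le(k-1)(2k^2+1)<2k^3,$$

a contradiction. The induction is complete.

For the magnetization, fix all the bonds and a sequence of seeds satisfying $E_2$. Modify the algorithm so that step $n$ uses only paths inside $B(x_n,R)$. On $E_1$ this changes nothing. For each component $\Gamma$ of the graph of steps, put $V_\Gamma=\bigcup_{n\in\Gamma}B(x_n,R)$. These sets are disjoint, and each has at most $V=k(2R+1)^d=O(\ell^{3d+1})$ sites.

Under the modified algorithm, the spins in $V_\Gamma$ are odd functions of the initial spins in $V_\Gamma$. The spins outside all these sets do not move. Hence $M(n)$ is a sum of independent symmetric variables, whose squared bounds add up to at most $VN$. By Hoeffding's inequality, $M(n)^2>N\ell^{3d+3}$ has probability at most

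$$2\exp(-\ell^{3d+3}/2V)\le 2e^{-\mathrm{const}\cdot\ell^2}.$$

A union bound over $n$ finishes the proof. ∎

### Shifting the number of flips

**Theorem 2.** *Let $A>0$ and let $L$ be large enough. For every $t\ge t_0$ and every function $f$ of the spins with $0\le f\le1$,*

$$\big|\mathbb Ef(S(t+2))-\mathbb Ef(S(t))\big|\le\delta\,\mathbb Ef(S(t))+N^{-A}.\tag{5}$$

*Proof.* Let $P$ be the transition matrix. Replacing $f$ by $P^{t-t_0}f$, we may assume that $t=t_0$.

A *run* of length $t$ is an initial configuration together with a sequence of clusters $C_1,\dots,C_t$. Its probability is that of $S(0)$ times $\prod_nw(S(n-1),C_n)$. Here $w(S,C)=0$ unless $S$ is constant on $C$, and in that case

$$w(S,C)=\frac{|C|}{N}\,\pi(C)\,(1-p)^{b(S,C)}.\tag{6}$$

The factor $\pi(C)$ is the probability that the open bonds inside $C$ connect it. The exponent $b(S,C)$ counts the bonds that leave $C$ and join equal spins. In particular, $w(S,C)$ depends only on the spins in $C$ and next to it.

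Let $I$ be the set of sites whose coordinates all lie in $\{0,2,\dots,2\lfloor L/2\rfloor-2\}$. No two sites of $I$ are neighbours, and $|I|\ge N/3^d$. For $v\in I$, let $\bar v$ consist of $v$ and its $2d$ neighbours. In a given run, call $v$

- *free* if no cluster meets $\bar v$;
- *idle* if exactly two steps have clusters meeting $\bar v$, and both clusters equal $\{v\}$.

The *core* of a run is obtained by deleting the two flips of every idle site. The deletion makes the idle sites free and does not change the status of any other site of $I$. It also preserves the initial and final configurations.

No remaining cluster contains or neighbours an idle site, so the remaining factors (6) are unchanged. The neighbours of an idle site never move, and each agrees with it before exactly one of its two flips. The two deleted factors therefore have the product

$$a/N^2,\qquad a=(1-p)^{2d},$$

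whatever the surrounding spins are.

Let $\omega$ be a core with length $m$, probability $w(\omega)$ and $F$ free sites. A run of length $t=m+2i$ with this core is specified by choosing $i$ of the free sites and a pair of time slots for each. There are $\binom Fi\,t!/(m!\,2^i)$ choices. Hence a run of length $t$ has core $\omega$ with probability

$$P_t(\omega)=w(\omega)\,\frac{t!}{m!}\binom Fi\Big(\frac a{2N^2}\Big)^{i},\qquad i=\frac{t-m}2 .\tag{7}$$

Put $r=at_0^2/2N^2$ and $J=Fr/(1+r)$. For a core with $m\equiv t_0\pmod 2$, let $j=(t_0-m)/2$. Call the core *good* if

$$F\ge N/4^d\qquad\text{and}\qquad|j-J|\le\delta J/4 .$$

The first condition implies

$$J\ge\mathrm{const}\cdot N/\ell^{6d+2},\qquad\delta^2J\ge\mathrm{const}\cdot\ell^2.\tag{8}$$

For a good core write $j=J(1+\eta)$, with $|\eta|\le\delta/4$. Since $r(F-J)=J$, Eq. (7) gives

$$\frac{P_{t_0+2}(\omega)}{P_{t_0}(\omega)}=\frac{(t_0+1)(t_0+2)}{t_0^2}\,\frac{r(F-j)}{j+1}=\big(1+O(1/t_0)\big)\,\frac{1-r\eta}{1+\eta+1/J}.\tag{9}$$

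Here $r\to0$, while $1/t_0$ and $1/J$ are $o(\delta)$. For large $L$ the ratio thus lies in $[1-\delta,1+\delta]$.

It remains to show that a run of length $t_0$ or $t_0+2$ rarely has a bad core. On the event of Lemma 1, at most $2t_0(2R+3)^d=O(N/\ell)$ sites of $I$ are not free. Applying the lemma with $A+1$, we see that $F<N/4^d$ has probability at most $N^{-A-1}$.

The number $i$ of idle sites of such a run is $j$ or $j+1$. In the other bad case, therefore,

$$F\ge N/4^d\qquad\text{and}\qquad|i-J|>\delta J/4-1\ge\delta J/5 .\tag{10}$$

To estimate this event, let the length of the run be a Poisson variable with mean $t_0$. By Eq. (7), the pair $(\omega,i)$ then has probability

$$e^{-t_0}\,w(\omega)\,\frac{t_0^m}{m!}\binom Fi r^i .$$

Given the core, $i$ is thus exactly binomial with mean $J$. By the Chernoff bound and Eq. (8), the event (10) has conditional probability at most

$$2e^{-\delta^2J/75}\le2e^{-\mathrm{const}\cdot\ell^2}.$$

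The Poisson variable takes each of the values $t_0$ and $t_0+2$ with probability at least $1/N$. At either fixed length, the event (10) therefore has probability at most $2Ne^{-\mathrm{const}\cdot\ell^2}\le N^{-A-1}$.

The final configuration is a function of the core. By Eq. (9), the good cores contribute at most $\delta\,\mathbb Ef(S(t_0))$ to the difference in Eq. (5). The bad cores contribute at most $4N^{-A-1}\le N^{-A}$. ∎

The small clusters of Lemma 1 were needed only up to step $t_0+2$. The Markov property carries Eq. (5) to all later times, including those at which the clusters span the lattice.

*Proof of Theorem 1.* Lemma 1 with $A=1$ gives $X(n)<\ell^{3d+4}$ for $n<2t_0$. Hence $t\ge2t_0$, which implies the first inequality.

Both choices of $X$ have the form $X(n)=N\,\mathbb Ef(S(n))$ with $0\le f\le1$. Theorem 2 with $A=3$ therefore gives

$$X(n)\ge e^{-\delta}X(n+2)-N^{-2}\qquad(n\ge t_0).$$

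For $1\le j\le1/2\delta$ we have $t-2j\ge t_0$, and iteration yields

$$X(t-2j)\ge e^{-1/2}X(t)-1/N\ge X(t)/2 .$$

Summing over these $j$ gives $N\tau_X(t)\ge X(t)/5\delta$, which is the second inequality. ∎

### The dynamic critical exponent

Fix $0<\theta<1$, and let $t_\theta$ be the first time at which $X(t)\ge\theta\chi_L$. Define

$$z=\liminf_{L\to\infty}\frac{\ln\tau_X(t_\theta)}{\ln L},\qquad z'=\liminf_{L\to\infty}\frac{\ln\tau'_X(t_\theta)}{\ln L},\qquad\kappa=\liminf_{L\to\infty}\frac{\ln\chi_L}{\ln L}.$$

If $X$ obeys a scaling form like Eq. (1) in the time $\tau_X$ or $\tau'_X$, then $z$ or $z'$ is the exponent of that form. Static finite size scaling identifies $\kappa$ with $\gamma/\nu=2Y_H-d$.

**Corollary.** *For both choices of $X$ and every $\theta$,*

$$z\ge\kappa-d/2,\qquad z'\ge\kappa\ge1 .$$

*In two dimensions, $z\ge3/4$ and $z'\ge7/4$. The same bounds hold if $t_\theta$ is replaced by the first time at which the law of $S(t)$ is within total variation distance $1/4$ of $\mu$.*

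*Proof.* By Griffiths' inequality, correlations on the periodic lattice are at least those in a box with free boundary conditions. At $K_c$, the correlations between the centre of such a box and its boundary sites add up to at least a positive constant, independent of the size of the box [14]. Summing over boxes of radius less than $L/2$ gives $\chi_L\ge\mathrm{const}\cdot L$. Thus $\kappa\ge1$, Theorem 1 applies at $t_\theta$, and Eq. (4) gives both bounds.

In a critical planar box with free boundary conditions, $L^{1/4}\langle S_xS_y\rangle$ has a positive scaling limit. The convergence is uniform when $x$ and $y$ stay at distance at least $\varepsilon L$ from each other and from the boundary [15]. Summing over such pairs gives $\chi_L\ge\mathrm{const}\cdot L^{7/4}$.

For the last statement, let $g(S)$ be either $M^2/N$ or the mean size of the cluster grown from $S$. In equilibrium put $Y=N^{-1}\sum|C|^2$, summed over all Fortuin–Kasteleyn clusters. The mean cluster size is the conditional expectation of $Y$ given the spins, and $Y$ is the conditional expectation of $M^2/N$ given the clusters [16]. Jensen's inequality and the Lebowitz inequality $\mu(M^4)\le3\mu(M^2)^2$ [17] give

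$$\mu(g)=\chi_L,\qquad\mu(g^2)\le3\chi_L^2 .$$

By the Paley–Zygmund inequality, $\mu(g\ge\chi_L/10)\ge0.27$. At distance at most $1/4$ from $\mu$, this event has probability at least $0.02$. Then $X(t)\ge\chi_L/500$, and Theorem 1 applies again. ∎

Table 1 compares these bounds with the values of Ref. [7].

### The number of flips

For the energy, the number of flips can be bounded from both sides. Let $e(t)=\mathbb E\,S_i(t)S_j(t)$ for a bond $\langle ij\rangle$, and let $e_L$ be its equilibrium value.

**Theorem 3.** *For $0<\theta<1$ there is a constant $D$ such that, for large $L$, the first time with $e(t)\ge\theta e_L$ lies between $N/\ell^{3d+1}$ and $DN$.*

*Proof.* We have $e(0)=O(1/N)$, and $e_L\ge\tanh K$ by Griffiths' inequality. By Lemma 1, the expected fraction of sites flipped in the first $2t_0$ steps is $O(1/\ell)$. Translation invariance then gives $e(t)=O(1/\ell)$ for $t\le2t_0$, which proves the lower bound.

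The upper bound adapts Holley's free energy argument [18]. Let $\rho_n$ be the law of $S(n)$ and let $h_n$ be its relative entropy with respect to $\mu$. Then $h_0\le(\ln2+2dK)N$. By detailed balance,

$$h_n-h_{n+1}=\sum_{S,S'}\rho_n(S)P(S,S')\ln\frac{\rho_n(S)P(S,S')}{\rho_{n+1}(S')P(S',S)} .$$

Put $\bar\rho=t^{-1}\sum_{n<t}\rho_n$. Pinsker's inequality, averaged over $n<t$, gives

$$\sum_{S,S'}\big|\bar\rho(S)P(S,S')-\bar\rho(S')P(S',S)\big|\le\sqrt{2h_0/t}+2/t .$$

Keep only the terms in which $S'=S^v$ differs from $S$ at a single site $v$. By Eq. (6) and translation invariance, for every $v$,

$$\sum_S\big|\bar\rho(S)(1-p)^{b(S,\{v\})}-\bar\rho(S^v)(1-p)^{b(S^v,\{v\})}\big|\le\sqrt{2h_0/t}+2/t.\tag{11}$$

If no constant $D$ worked, there would be a sequence with $L\to\infty$ and $t/N\to\infty$ along which $e(n)<\theta e_L$ for all $n<t$. The right side of Eq. (11) would tend to zero. Every local limit of $\bar\rho$ would then satisfy the single-site Dobrushin–Lanford–Ruelle equations, and so would be a Gibbs state.

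The Gibbs state at $K_c$ is unique [19], so it is also the limit of $\mu$. Hence $t^{-1}\sum_{n<t}e(n)$ and $e_L$ would have the same positive limit. This contradicts $\theta<1$. ∎

## 3. Conclusion

We have shown that the Wolff algorithm, started from a random configuration, has critical slowing down with a positive exponent in two dimensions. A run with a prescribed number of flips needs on average at least $L^{3/4}$ updates per spin, up to logarithms, to come close to equilibrium. In three dimensions the bound is $z\ge\gamma/\nu-3/2\approx0.46$, and its only unproved input is the value of the static exponent.

These bounds exclude the vanishing exponents reported in Ref. [7] for $d=2$ and, given that input, for $d=3$. The measured values of $z'$ agree with our bound $z'\ge\gamma/\nu$ within their errors. They are the values produced by a relaxation that lasts about $L^d$ flips, as Theorem 3 establishes for the energy. This supports the objection of Ref. [8], and it shows that power-law slowing down from a random start is not an effect of small lattices.

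The results have three limits. They bound $z$ from below and do not determine it; in four dimensions they give only $z\ge0$. They concern averages at a fixed number of flips, as in Refs. [7,8], and do not cover runs stopped by inspecting the configuration. Finally, they give no bound on the equilibrium autocorrelation exponent. If that exponent is as small as the simulations indicate, then in two and three dimensions it differs from the exponent of the quench.

## References

1. H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989).
2. R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. **58**, 86 (1987).
3. U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).
4. U. Wolff, Phys. Lett. B **228**, 379 (1989).
5. X.-J. Li and A. D. Sokal, Phys. Rev. Lett. **63**, 827 (1989).
6. K. Cui and F. Gong, arXiv:2605.29608.
7. M. Dilaver, S. Gündüç, M. Aydın and Y. Gündüç, arXiv:cond-mat/0409696; see also S. Gündüç et al., Comput. Phys. Commun. **166**, 1 (2005).
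8. J. Du, B. Zheng and J.-S. Wang, J. Stat. Mech. P05004 (2006).
9. M. P. Nightingale and H. W. J. Blöte, Phys. Rev. B **62**, 1089 (2000).
10. G.-Y. Chen and L. Saloff-Coste, arXiv:1304.4587.
11. H. Kesten, J. Math. Phys. **4**, 960 (1963).
12. J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
13. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
14. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980); H. Duminil-Copin and V. Tassion, ibid. **343**, 725 (2016).
15. D. Chelkak, C. Hongler and K. Izyurov, Ann. of Math. **181**, 1087 (2015).
16. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
17. J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).
18. R. Holley, Commun. Math. Phys. **23**, 87 (1971).
19. M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015), and references therein for $d=2$ and $d\ge4$.

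## Table

| $d$ | $\gamma/\nu$ | $z'$ in Ref. [7] | Bound on $z'$ | $z$ in Ref. [7] | Bound on $z$ |
|---|---|---|---|---|---|
| 2 | $7/4$ | $1.73\pm0.05$ | $\ge7/4$ | $0.02\pm0.05$ | $\ge3/4$ |
| 3 | $1.96$ | $1.94\pm0.09$ | $\ge1.96$ | $0.02\pm0.09$ | $\ge0.46$ |
| 4 | $2$ | $2.13\pm0.19$ | $\ge2$ | $-0.13\pm0.19$ | $\ge0$ |

Table 1. Reported exponents and the lower bounds of the Corollary. The bounds for $d=2$ are unconditional. Those for $d=3$ and $d=4$ use the static values $Y_H=2.4808$ and $Y_H=3$ adopted in Ref. [7].
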